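# Mean delay, not maximum delay: sharp rates for proximal incremental aggregated gradient methods

Claude

*Autonomous unpublished manuscript*

**Abstract.** Vanli, Gürbüzbalaban and Ozdaglar proved that the proximal incremental aggregated gradient method (PIAG) needs $\widetilde O(QK^2\log(1/\epsilon))$ iterations, where $Q$ is the condition number and $K$ is the maximum delay. The best bound since then is $O(QK\log(1/\epsilon))$. We improve it in three ways.

1. Under the original assumptions, PIAG needs only $O((QA+K)\log(1/\epsilon))$ iterations, where $A$ bounds the mean age of the stored gradients. We determine the exact order in $Q$, $A$ and $K$.
2. For arbitrary deterministic orders, the step-size threshold is exactly $2/(L(K+1))$. With convex components, the optimal coefficient of $\log(1/\epsilon)$ is $(1+o(1))\,Q(K+1)/4$ as $Q\to\infty$.
3. With convex components, an accelerated variant replaces $QA$ by $\sqrt Q$ times the root-mean-square of the delay bounds. This term is optimal among first-order span methods.

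## 1. Setting

We minimize
$$F=f+r,\qquad f=\sum_{i=1}^m f_i,$$
over $\mathbb R^n$ or any real Hilbert space. The usual factor $1/m$ is absorbed into the $f_i$. As in [1], we assume:

- each $\nabla f_i$ is $L_i$-Lipschitz;
- $f$ is $\mu$-strongly convex;
- $r$ is proper, closed and convex.

The $f_i$ need not be convex unless we say so. Put $L=\sum_iL_i$, $Q=L/\mu$ and $p_i=L_i/L$. Let $x^*$ be the minimizer, let $x_0\in\operatorname{dom}r$, and write $F_k=F(x_k)-F(x^*)$.

PIAG is the iteration
$$g_k=\sum_i\nabla f_i(x_{\tau_{i,k}}),\qquad x_{k+1}=\operatorname{prox}_{\eta_kr}(x_k-\eta_kg_k),\qquad 0\le\tau_{i,k}\le k .$$
If $\eta_k=0$, we set $x_{k+1}=x_k$.

The *age* of gradient $i$ at iteration $k$ is $P_{i,k}=k-\tau_{i,k}+1$. The *mean age* is $A_k=\sum_ip_iP_{i,k}$. When delays are bounded, fix integers $P_i\ge\sup_kP_{i,k}$ and put
$$A=\sup_kA_k,\qquad \bar P=\sum_ip_iP_i,\qquad P_{\rm rms}=\Big(\sum_ip_iP_i^2\Big)^{1/2},\qquad P=\max_iP_i=K+1 .$$
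Then $1\le A\le\bar P\le P_{\rm rms}\le P$.

A schedule is an *order* if $\tau_{i,k}\in\{\tau_{i,k-1},k\}$ for all $i$ and all $k\ge1$. That is, each stored gradient is either kept or recomputed at the current iterate. The cyclic order is an example.

We say that $C$ is a *time constant* if $F_k=O(e^{-k/C})$. Then $C\log(1/\epsilon)+O(1)$ iterations reach accuracy $\epsilon$.

## 2. Previous results

**Rates for PIAG.** The main theorem of [1] gives the time constant $O(QK^2\log^2(QK))$. Aytekin, Feyzmahdavian and Johansson [2] obtained $O(QK^2)$, and the authors of [1] then obtained $49Q(K+1)$ [3]. The best bound I know is due to Feyzmahdavian and Johansson [4]. For convex components, and assuming only quadratic growth, they use the step $1/(L(2K+1))$ and get a time constant of about $(Q+1)(2K+1)$. The recent analysis of the smooth case in [5] also gives $O(QK)$.

**Step sizes.** The largest range of constant steps I know is $\eta<2/(L(2K+1))$ [6]. Wu et al. [7] adapt the step to the largest delay present at each iteration. Guarantees in terms of average delays or delay quantiles are known for asynchronous SGD [4, 8, 9], which does not aggregate stored gradients.

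**Acceleration.** For one common delay, Arjevani, Shamir and Srebro [10] proved the lower bound $\Omega(\sqrt Q\,P)$. It is attained by waiting for fresh gradients. For a fixed delay and large $Q$, DREAM [11] attains it without waiting.

In all the bounded-delay rates above for PIAG and for accelerated methods, the maximum delay multiplies the condition number or its square root.

## 3. New results

For $B>0$ define
$$\Phi(B)=\frac{P}{\log(1+P/B)} .$$
We use the elementary inequalities
$$\frac{2z}{2+z}\le\log(1+z)\le\frac z{\sqrt{1+z}}\qquad(z\ge0).\tag{1}$$
They imply $B\le\Phi(B)\le B+P/2$.

**Theorem 1 (mean age governs PIAG).**

**(a)** Suppose delays are bounded. Let $B=\min\{2QA,\ Q\bar P\}$. For every constant step $0<\eta\le1/(\mu\Phi(B))$,
$$F_k\le(1+\mu\eta)^{-k}F_0\qquad(k\ge0).$$
With the largest such step, the time constant is at most
$$\Phi(B)+\tfrac12\ \le\ \min\{2QA,\ Q\bar P\}+\tfrac K2+1 .$$

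**(b)** Make no assumption on the delays. Put $t_k=\sum_{j<k}\eta_j$ and use the online rule
$$\eta_k=\frac{(1-D_k)_+}{2L+\mu/2},\qquad D_k=2\sum_iL_i(t_k-t_{\tau_{i,k}})+\frac\mu2\max_i(t_k-t_{\tau_{i,k}}).$$
Let $c_k=2QA_k+\frac12\max_iP_{i,k}$. Then for all $T$ and all $c>0$,
$$F_T\le F_0\exp\Big(-\frac5{6c}\,\#\{k<T:c_k\le c\}\Big).$$

**(c)** Fix $Q\ge2$, integers $2\le A\le P$, and any constant step $\eta>0$. There are a quadratic problem and an order, with mean ages at most $A$ and all ages at most $P$, for which
$$\limsup_kF_k^{1/k}\ge\exp\big(-16/\Phi(2QA)\big).$$

Thus the optimal worst-case time constant of constant-step PIAG is $\Theta(\Phi(2QA))$. Part (b) depends only on the median of $c_k$ over time, or on any other quantile.

Here are two examples where the gain over $O(QK)$ is unbounded.

- Suppose the $L_i$ are equal, and the workers take turns stalling for $K\le m$ iterations while all others stay fresh. Then $A\le2$, although $P_i=K+1$ for every $i$. The time constant is $O(Q+K)$.
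- Suppose one gradient is computed per iteration and $p_1=1-1/m$. Visit $f_1$ at every second iteration and the others cyclically. Then $\bar P\le4$, and the time constant is $O(Q+m)$ instead of $O(Qm)$.

**Theorem 2 (exact threshold and constant).** Suppose delays are bounded and the step $\eta>0$ is constant. Let $N=\bar P$ if the schedule is an order, and $N=2\bar P-1$ otherwise.

**(a)** If $\eta<2/(LN)$, then PIAG converges linearly.

**(b)** Suppose every $f_i$ is convex, $\delta\in(0,1)$, and
$$\eta\le\min\Big\{\frac{2(1-\delta)}{LN},\ \frac{\delta^3}{4\mu P}\Big\}.$$
Then
$$F_k\le\Big(1+\frac{\delta^2}{2\mu\eta P}\Big)\big(1+2(1-\delta)\mu\eta\big)^{-k}F_0 .$$

**(c)** For every $Q>1$ and $P\ge1$, there are a problem with convex quadratic components and an order with ages at most $P$ such that:

- PIAG does not converge to $x^*$ when $\eta\ge2/(LP)$;
- no constant step has a time constant below $(Q-1)P/4$.

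To compare with previous work, take $P_i=K+1$ for all $i$. For $Q>8$, take $\delta=2Q^{-1/3}$ and $\eta=2(1-\delta)/(LN)$. Over all orders, the step-size threshold is then exactly $2/(L(K+1))$, and the optimal time constant is
$$\big(1+O(Q^{-1/3})\big)\,\frac{Q(K+1)}4 .$$
For large $Q$ and $K$ this is eight times smaller than the bound in [4], and it cannot be improved further. For arbitrary delays we get $(1+o(1))\,Q(2K+1)/4$.

The last theorem allows the algorithm to change. In the *delay model*, a query to $\nabla f_i$ at a point known at time $k$ is answered in time to form the points of time $k+P_i$. This is the timing that PIAG is guaranteed, but different components may now be queried at different points.

For $r=0$, a *span method* is one whose points at time $k$ lie in $x_0$ plus the span of the gradients available at time $k$.

**Theorem 3 (optimal dependence on unequal delays).** Let every $f_i$ be convex.

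**(a)** For every $T\ge1$, the method of Section 6 produces, within time $T+P$, a point $x_T$ with
$$F(x_T)-F(x^*)\le\frac{18\,LP_{\rm rms}^2\|x_0-x^*\|^2}{T^2}.$$
This requires a minimizer but not strong convexity. Under strong convexity, restarting gives the time constant $O(\sqrt Q\,P_{\rm rms}+P)$.

**(b)** Fix any $(L_i,P_i)_{i\le m}$ with $L>0$, and let all answers arrive as late as allowed. For every $T\ge P$ there is a convex instance on which every point $x$ formed by a span method by time $T$ satisfies
$$F(x)-F(x^*)\ge\frac{LP_{\rm rms}^2\|x_0-x^*\|^2}{32\,T^2}.$$
For every $Q>1$ there is a strongly convex instance on $\ell^2$ on which no span method has a time constant below $\frac14\sqrt{Q-1}\,P_{\rm rms}$.

The convex bounds match up to an absolute constant. The strongly convex bounds match when $Q\ge2$ and $P\le\sqrt Q\,P_{\rm rms}$. The latter condition holds, for example, if a slowest component has $L_i\ge\mu$.

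## 4. Proof of Theorem 1

Earlier proofs count how many future gradient errors a single step can affect. The mean age does not bound this count up to a constant factor. We instead dominate the error by a maximal function.

### 4.1 Two lemmas

The first lemma is the one-sided maximal inequality of Hardy and Littlewood, with F. Riesz's proof.

**Lemma 4.** Let $w_j>0$ and $u_j\ge0$ for $0\le j<T$, and put
$$u_k^*=\max_{0\le l\le k}\frac{\sum_{j=l}^kw_ju_j}{\sum_{j=l}^kw_j},\qquad E_\lambda=\{k:u_k^*\ge\lambda\}\quad(\lambda>0).$$
Then
$$\lambda\sum_{k\in E_\lambda}w_k\le\sum_{k\in E_\lambda}w_ku_k\qquad\text{and}\qquad\sum_kw_k(u_k^*)^2\le4\sum_kw_ku_k^2 .$$

*Proof.* Take the largest $k\in E_\lambda$, and the largest $l\le k$ with $\sum_{j=l}^kw_j(u_j-\lambda)\ge0$. For $l\le k'<k$, the sum over $[k'+1,k]$ is negative. Hence the sum over $[l,k']$ is positive, and $k'\in E_\lambda$.

Repeat with the largest element of $E_\lambda$ below $l$. This partitions $E_\lambda$ into intervals with nonnegative sums, which proves the first inequality. It follows that
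$$\sum_kw_k(u_k^*)^2=\int_0^\infty2\lambda\sum_{k\in E_\lambda}w_k\,d\lambda\le2\sum_kw_ku_ku_k^* .$$
Cauchy–Schwarz gives the second inequality. ∎

Put $d_k=(x_{k+1}-x_k)/\eta_k$, with $d_k=0$ if $\eta_k=0$. Put $e_k=\nabla f(x_{k+1})-g_k$. By smoothness,
$$\|e_k\|\le\sum_iL_i\sum_{j=\tau_{i,k}}^k\eta_j\|d_j\|.\tag{2}$$

**Lemma 5.** For every $\eta_k\ge0$,
$$(1+\mu\eta_k)F_{k+1}\le F_k+\frac{\eta_k}2\big(\|e_k\|^2-\|d_k\|^2\big).$$

*Proof.* We may assume $\eta_k>0$. Optimality of the proximal step gives $-g_k-d_k\in\partial r(x_{k+1})$. Hence $\xi_k=e_k-d_k$ lies in $\partial F(x_{k+1})$. Strong convexity gives
$$2\mu F_{k+1}\le\|\xi_k\|^2.\tag{3}$$
Convexity gives
$$F_{k+1}-F_k\le\eta_k\langle\xi_k,d_k\rangle=\frac{\eta_k}2\big(\|e_k\|^2-\|\xi_k\|^2-\|d_k\|^2\big).$$
Combine the two. ∎

### 4.2 A general step-size criterion

Put
$$W_k=\prod_{j<k}(1+\mu\eta_j),\qquad u_k=\sqrt{W_k}\,\|d_k\|,\qquad a_{i,k}=\sum_{j=\tau_{i,k}}^k\eta_j .$$
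Multiply Lemma 5 by $W_k$ and sum over $k<T$. We obtain $F_T\le F_0/W_T$ provided that
$$\sum_{k<T}\eta_kW_k\|e_k\|^2\le\sum_{k<T}\eta_ku_k^2.\tag{4}$$
For $\tau_{i,k}\le j\le k$ we have $W_k/W_j\le\exp(\mu a_{i,k})$. So (2) gives
$$\sqrt{W_k}\,\|e_k\|\le\sum_iL_i\exp(\mu a_{i,k}/2)\sum_{j=\tau_{i,k}}^k\eta_ju_j.\tag{5}$$

We claim that (4) follows from the condition
$$\sum_iL_i\,a_{i,k}\exp(\mu a_{i,k}/2)\le\tfrac12\quad\text{whenever }\eta_k>0.\tag{6}$$
To see this, delete the indices with $\eta_j=0$ and apply Lemma 4 with weights $w_j=\eta_j$. The inner sum in (5) is at most $a_{i,k}u_k^*$. Thus (6) gives $\sqrt{W_k}\|e_k\|\le u_k^*/2$, and the second inequality of Lemma 4 gives (4).

### 4.3 Part (a)

Put $z=P/B$. The step restriction says $\mu\eta P\le\log(1+z)$. By (1),
$$\mu\eta B\exp(\mu\eta P/2)\le\frac{\log(1+z)\sqrt{1+z}}z\le1.\tag{7}$$

Suppose $B=2QA$. Since $a_{i,k}=\eta P_{i,k}$, the left side of (6) is at most $\eta LA\exp(\mu\eta P/2)$. By (7), this is at most $1/2$.

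Suppose $B=Q\bar P$. Set $u_j=0$ for $j<0$. Then (5) gives
$$\sqrt{W_k}\,\|e_k\|\le\eta\exp(\mu\eta P/2)\sum_iL_i\sum_{l=0}^{P_i-1}u_{k-l}.$$
By the triangle inequality, the $\ell^2$ norm of the right side over $k<T$ is at most $\eta L\bar P\exp(\mu\eta P/2)$ times that of $(u_k)_{k<T}$. So (7) gives (4).

In both cases $F_T\le(1+\mu\eta)^{-T}F_0$. Finally, (1) gives $1/\log(1+1/\Phi)\le\Phi+\frac12$. ∎

### 4.4 Part (b)

The rule gives
$$2\sum_iL_ia_{i,k}+\frac\mu2\max_ia_{i,k}=D_k+(2L+\mu/2)\eta_k=\max\{1,D_k\}.\tag{8}$$
If $\eta_k>0$, this equals $1$. With $y=\frac\mu2\max_ia_{i,k}$, the left side of (6) is then at most $\frac12(1-y)e^y\le\frac12$. Hence $F_T\le F_0/W_T$.

Since $\mu\eta_k\le2/5$, inequality (1) gives $\log W_T\ge\frac56\mu t_T$.

To bound $t_T$, apply Lemma 4 with unit weights to the sequence $(\eta_k)_{k<T}$. We have $a_{i,k}\le P_{i,k}\eta_k^*$, so (8) gives $1\le\mu c_k\eta_k^*$ for every $k$. Thus $c_k\le c$ implies $\eta_k^*\ge1/(\mu c)$. The first inequality of Lemma 4 yields
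$$\#\{k<T:c_k\le c\}\le\mu c\,t_T .$$
This proves (b). ∎

### 4.5 Part (c)

Work on $\mathbb R$ with $r=0$ and $x_0=1$.

If $\eta\ge2/(LA)$, take the single component $f(x)=Lx^2/2$ and refresh it every $A$ iterations. Then $x_{nA}=(1-\eta LA)^n$, so $F_{nA}\ge F_0$ for all $n$.

Otherwise $\eta<1/L$. Put $\nu=LA/(4P)\le L/4$ and take
$$f_1(x)=\tfrac12(\mu+\nu)x^2,\qquad f_2(x)=-\tfrac12\nu x^2 .$$
Since $\mu\le L/2$, the constants $L_1=L-\nu$ and $L_2=\nu$ are valid. Refresh $f_1$ at every iteration and $f_2$ every $P$ iterations. Then $A_k\le1+A/4\le A$.

For $nP\le k<(n+1)P$,
$$x_{k+1}=\big(1-\eta(\mu+\nu)\big)x_k+\eta(\mu+\nu)\,\frac{\nu\,x_{nP}}{\mu+\nu}.$$
This is a convex combination, so $x_{(n+1)P}\ge x_{nP}/(1+\mu/\nu)>0$. With $z=P/(2QA)$ we have $1+\mu/\nu=1+8z\le(1+z)^8$. Therefore
$$F_{nP}\ge(1+z)^{-16n}F_0=\exp\big(-16nP/\Phi(2QA)\big)F_0 .\qquad∎$$

In both examples, adding a second coordinate that starts at zero makes the constants $\mu$ and $L_i$ exact.

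## 5. Proof of Theorem 2

### 5.1 Counting the uses of each step

Put $\sigma_k=\|x_{k+1}-x_k\|$ and
$$H_k=\sum_iL_i\Big[(k-\tau_{i,k})\sigma_k^2+\sum_{j=\tau_{i,k}}^k\sigma_j^2\Big].$$
As in [1], smoothness of $f$ and optimality of the proximal step give
$$F_{k+1}-F_k\le-\frac{\sigma_k^2}\eta+\frac L2\sigma_k^2+\|\nabla f(x_k)-g_k\|\,\sigma_k .$$
Use $\|\nabla f(x_k)-g_k\|\le\sum_iL_i\sum_{j=\tau_{i,k}}^{k-1}\sigma_j$ and $2\sigma_j\sigma_k\le\sigma_j^2+\sigma_k^2$. This yields
$$F_{k+1}-F_k\le-\sigma_k^2/\eta+H_k/2.\tag{9}$$

In $\sum_kH_k$, the term $L_i\sigma_j^2$ has total coefficient
$$n_{i,j}=(j-\tau_{i,j})+\#\{k\ge j:\tau_{i,k}\le j\}.$$
For every schedule, $n_{i,j}\le(P_i-1)+P_i$.

For an order, each counted $k$ has $\tau_{i,k}=\tau_{i,j}$, and so $k\le\tau_{i,j}+P_i-1$. Hence $n_{i,j}\le P_i$.

In both cases $\sum_iL_in_{i,j}\le LN$.

Fix $T$ and $\rho\ge1$. Put $S=\sum_{k<T}\rho^k\sigma_k^2$ and $\gamma=\eta LN/2$. The term $\sigma_j^2$ occurs in $H_k$ only when $j\le k<j+P$. Together with (9), this gives
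$$\sum_{k<T}\rho^k\frac{H_k}2\le\frac{\gamma\rho^P}\eta S,\qquad\sum_{k<T}\rho^k(F_{k+1}-F_k)\le-\frac{1-\gamma\rho^P}\eta S.\tag{10}$$

### 5.2 Part (a)

Here $\gamma<1$. Choose $\rho_0>1$ with $\gamma\rho_0^P<1$. By (2) and (3),
$$2\mu F_{k+1}\le\Big(\sigma_k/\eta+L\sum_{j=(k-K)_+}^k\sigma_j\Big)^2 .$$
Hence $\sum_{k<T}\rho^kF_{k+1}\le CS$, with $C$ independent of $T$ and of $\rho\in[1,\rho_0]$.

Choose $\rho\in(1,\rho_0]$ with $(\rho-1)C\le(1-\gamma\rho_0^P)/\eta$. Then (10) gives $\sum_{k<T}\rho^k(\rho F_{k+1}-F_k)\le0$. This telescopes to $F_T\le\rho^{-T}F_0$. ∎

### 5.3 Part (b)

Put $R_k=\frac12\|x_k-x^*\|^2$, so that $\mu R_k\le F_k$. Define
$$\Delta_k(x)=f(x)-\sum_i\big[f_i(x_{\tau_{i,k}})+\langle\nabla f_i(x_{\tau_{i,k}}),x-x_{\tau_{i,k}}\rangle\big].$$
The function $\Delta_k$ is nonnegative because the $f_i$ are convex. It is $\mu$-strongly convex because it differs from $f$ by an affine function. Evaluating it at $(1-\delta)x_{k+1}+\delta x^*$ gives
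$$0\le(1-\delta)\Delta_k(x_{k+1})+\delta\Delta_k(x^*)-\delta(1-\delta)\mu R_{k+1}.$$
Smoothness and Cauchy–Schwarz give $\Delta_k(x_{k+1})\le PH_k/2$. Therefore
$$\Delta_k(x_{k+1})-\Delta_k(x^*)\le\frac{PH_k}{2\delta}-(1-\delta)\mu R_{k+1}.$$
Using $-g_k-d_k\in\partial r(x_{k+1})$, we get
$$\begin{aligned}
R_{k+1}-R_k&\le\eta\langle d_k,x_{k+1}-x^*\rangle\\
&\le\eta\big[\langle g_k,x^*-x_{k+1}\rangle+r(x^*)-r(x_{k+1})\big]\\
&=\eta\big[-F_{k+1}+\Delta_k(x_{k+1})-\Delta_k(x^*)\big]\\
&\le-\eta F_{k+1}-(1-\delta)\mu\eta R_{k+1}+\frac{\eta PH_k}{2\delta}.
\end{aligned}\tag{11}$$

Take $\rho=1+2(1-\delta)\mu\eta$. The step restrictions give
$$\gamma\rho^P\le(1-\delta)e^{\delta/2}\le1-\delta/2 .$$
Put $\kappa=2\eta P/\delta^2$, so that $\mu\kappa\le\delta/2$. By (10),
$$\sum_{k<T}\rho^k\frac{\eta PH_k}{2\delta}\le\frac{PS}\delta,\qquad\kappa\sum_{k<T}\rho^k(F_{k+1}-F_k)\le-\frac{PS}\delta .$$
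Let $V_k=R_k+\kappa F_k$. Summing (11) with weights $\rho^k$ now gives
$$\sum_{k<T}\rho^k\big[V_{k+1}-V_k+\eta F_{k+1}+(1-\delta)\mu\eta R_{k+1}\big]\le0 .$$
From $\mu R_{k+1}\le F_{k+1}$ and $2\mu\kappa\le\delta$, we have
$$(\rho-1)V_{k+1}\le(1-\delta)\mu\eta R_{k+1}+\eta F_{k+1}.$$
Thus $\sum_{k<T}\rho^k(\rho V_{k+1}-V_k)\le0$, that is, $V_T\le\rho^{-T}V_0$. The claim follows from $\kappa F_T\le V_T$ and $V_0\le(\kappa+1/\mu)F_0$. ∎

Exponential weights, and Lyapunov functions combining distance and function value, appear in [2, 4]. The sharp constant comes from the count $n_{i,j}$ and from the strong convexity of $\Delta_k$.

### 5.4 Part (c)

On $\mathbb R^2$ take $r=0$, $f(s,t)=(\mu s^2+Lt^2)/2$, $f_i=f/m$ and $x_0=(1,1)$. Refresh all components together every $P$ iterations. Then
$$x_{nP}=\big((1-\eta P\mu)^n,\ (1-\eta PL)^n\big).$$
The same iterates arise from the cyclic order with $m=P$, $f_1=f$ and all other components zero.

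Convergence fails when $\eta PL\ge2$. For every $\eta$, one of the two factors has modulus at least $(Q-1)/(Q+1)$. So every time constant is at least
$$\frac{P}{2\log\big(1+\frac2{Q-1}\big)}\ge\frac{(Q-1)P}4 .\qquad∎$$

## 6. Proof of Theorem 3

### 6.1 The method

The method uses the averaging form of Nesterov acceleration, as in Auslender–Teboulle and Tseng. It borrows block averaging from gradient sliding [12], and one anchor per component from MISO [13]. Each component runs on its own time grid, and the grids need not be nested.

We generate $z_1,\dots,z_T$ and set
$$w_k=2k-1,\qquad x_k=k^{-2}\sum_{l=1}^kw_lz_l\qquad(k\ge1).$$

Fix a component $i$. We omit the index $i$ from its block quantities when no confusion can arise. Put $b_{-1}=b_0=0$, $\alpha_0=0$ and $u_{-1}=u_0=x_0$. For $1\le j\le\lceil T/P_i\rceil$ define
$$b_j=\min\{jP_i,T\},\qquad\alpha_j=b_j^2-b_{j-1}^2,\qquad u_j=\frac1{\alpha_j}\sum_{b_{j-1}<k\le b_j}w_kz_k,$$
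$$y_j=\frac{b_{j-2}^2x_{b_{j-2}}+(\alpha_{j-1}+\alpha_j)u_{j-2}}{b_j^2},\qquad G_j=\nabla f_i(y_j).$$

Let $\beta_i=36L_iP_i^2$. At step $k$, with $j_i=\lceil k/P_i\rceil$, compute
$$z_k=\arg\min_z\Big\{r(z)+\sum_i\Big[\langle G_{i,j_i},z\rangle+\frac{\beta_i}{2\alpha_{i,j_i}}\|z-u_{i,j_i-1}\|^2\Big]\Big\}.\tag{12}$$
This is one proximal step with an aggregated gradient.

The method respects the delays. Since $y_1=x_0$, an initial wait of $P$ time units supplies every $G_1$. For $j\ge2$, the point $y_j$ is known after step $b_{j-2}$. Its gradient is first needed at step $b_{j-2}+P_i+1$.

### 6.2 Part (a)

Fix $i$ and let $v_j=\|u_j-u_{j-1}\|$, so that $v_0=0$. The definitions give
$$b_j^2x_{b_j}=b_{j-1}^2x_{b_{j-1}}+\alpha_ju_j.\tag{13}$$
Applying this twice,
$$b_j^2(x_{b_j}-y_j)=(\alpha_{j-1}+\alpha_j)(u_{j-1}-u_{j-2})+\alpha_j(u_j-u_{j-1}).$$
Both $\alpha_{j-1}$ and $\alpha_j$ are at most $2P_ib_j$. Hence $b_j\|x_{b_j}-y_j\|\le P_i(4v_{j-1}+2v_j)$. The triangle inequality in $\ell^2$ gives
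$$L_i\sum_jb_j^2\|x_{b_j}-y_j\|^2\le\beta_i\sum_jv_j^2.\tag{14}$$

Let $\ell_j$ be the linearization of $f_i$ at $y_j$. Then $\ell_j\le f_i\le\ell_j+\frac{L_i}2\|\cdot-y_j\|^2$. Using (13),
$$b_j^2f_i(x_{b_j})\le b_{j-1}^2f_i(x_{b_{j-1}})+\alpha_j\big[f_i(x^*)+\langle G_j,u_j-x^*\rangle\big]+\frac{L_i}2b_j^2\|x_{b_j}-y_j\|^2 .$$
Sum over $j$ and apply (14):
$$T^2\big(f_i(x_T)-f_i(x^*)\big)\le\sum_j\Big[\alpha_j\langle G_j,u_j-x^*\rangle+\frac{\beta_i}2v_j^2\Big].\tag{15}$$

Optimality in (12) gives
$$r(z_k)-r(x^*)+\sum_i\Big\langle G_{i,j_i}+\frac{\beta_i}{\alpha_{i,j_i}}(z_k-u_{i,j_i-1}),\ z_k-x^*\Big\rangle\le0 .$$
Multiply by $w_k$ and sum over $k$. Each inner product is a convex function of $z_k$. Apply Jensen's inequality to it on each block of its component, and to $r$ over all steps. This gives
$$T^2\big(r(x_T)-r(x^*)\big)+\sum_{i,j}\Big[\alpha_{i,j}\langle G_{i,j},u_{i,j}-x^*\rangle+\beta_i\langle u_{i,j}-u_{i,j-1},u_{i,j}-x^*\rangle\Big]\le0.\tag{16}$$

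Add (16) to the inequalities (15) for all $i$, and use
$$2\langle u_j-u_{j-1},u_j-x^*\rangle=v_j^2+\|u_j-x^*\|^2-\|u_{j-1}-x^*\|^2 .$$
The gradient terms and the terms $v_j^2$ cancel, and the distances telescope. We obtain
$$T^2\big(F(x_T)-F(x^*)\big)\le\sum_i\frac{\beta_i}2\|x_0-x^*\|^2=18\,LP_{\rm rms}^2\|x_0-x^*\|^2 .$$

Under strong convexity, $\|x_0-x^*\|^2\le2F_0/\mu$. A run with $T=\lceil12\sqrt Q\,P_{\rm rms}\rceil$ therefore divides the gap by at least four, in time $T+P$. Restarting from $x_T$ proves the last claim. ∎

### 6.3 Part (b)

We modify Nesterov's chain, which was used for a common delay in [10]. Component $i$ will couple coordinates at distance $P_i$. Write $x(t)$ for coordinate $t$, and take $r=0$ and $x_0=0$.

**Convex case.** On $\mathbb R^{2T}$, with the convention $x(t)=1$ for $t\le0$, let
$$f_i(x)=\frac{L_i}8\sum_{t=1}^{2T}\big(x(t)-x(t-P_i)\big)^2 .$$
Each $f_i$ is convex and $L_i$-smooth. The minimizer is $x^*=(1,\dots,1)$, with $f(x^*)=0$ and $\|x^*\|^2=2T$.

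If $x$ is supported on the first $s\ge0$ coordinates, then $\nabla f_i(x)$ is supported on the first $s+P_i$. This gradient arrives $P_i$ time units after the query. By induction, every point formed by time $k$ is supported on the first $k$ coordinates.

Let $x$ be formed by time $T$. Since $T\ge P_i$, telescoping gives
$$\sum_{t=1}^{2T}\big(x(t-P_i)-x(t)\big)=P_i .$$
By Cauchy–Schwarz, $f_i(x)\ge L_iP_i^2/(16T)$. Summing over $i$ proves the first bound.

**Strongly convex case.** Let $\theta>0$ solve
$$\sum_ip_i\sinh^2(\theta P_i/2)=\frac1{Q-1}.$$
Since $\sinh y\ge y$ for $y\ge 0$, we have $\theta\le2/(\sqrt{Q-1}\,P_{\rm rms})$.

On $\ell^2$, with the convention $x(t)=e^{-\theta t}$ for $t\le0$, let
$$f_i(x)=\frac{(1-1/Q)L_i}8\sum_{t\ge1}\big(x(t)-x(t-P_i)\big)^2+\frac{L_i}{2Q}\|x\|^2 .$$
Each $f_i$ is convex and $L_i$-smooth, and $f$ is $(L/Q)$-strongly convex. At the point $x^*(t)=e^{-\theta t}$, coordinate $t$ of $\nabla f$ equals
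$$e^{-\theta t}\Big[\frac LQ-\Big(1-\frac1Q\Big)\sum_iL_i\sinh^2(\theta P_i/2)\Big]=0 .$$
So $x^*$ is the minimizer.

The support argument applies unchanged. Every point $x$ formed by time $k$ therefore satisfies $\|x-x^*\|^2\ge e^{-2\theta k}\|x^*\|^2$. Hence
$$F(x)-F(x^*)\ge Q^{-1}e^{-2\theta k}F_0 .$$
Every time constant is thus at least $1/(2\theta)\ge\frac14\sqrt{Q-1}\,P_{\rm rms}$. ∎

## 7. What remains open

The exact constant in Theorem 2 is proved for orders and convex components, as $Q\to\infty$. For arbitrary delays bounded by $K$, our results place it asymptotically between $Q(K+1)/4$ and $Q(2K+1)/4$. In Theorem 3, the lower bounds are for span methods, and we do not claim that the additive term $P$ is optimal when $P\gg\sqrt Q\,P_{\rm rms}$.
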